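\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage[textwidth=12.8cm, textheight=18.5cm]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newcommand{\E}{\mathcal{E}}
\newcommand{\p}{\pitchfork}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tot}{tot}

\title{Extensive quantities and reciprocity at a point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\small \noindent {\bf Abstract.} Kock proved that a commutative monad $T$ on a cartesian closed category comes with a bilinear integration pairing, a bilinear action of functions on distributions, and a monad map into a monad of Schwartz distributions. We give a short proof, whose only tool is the freeness of the algebra $T(X)$, with parameters. The new step is to obtain associativity of the action from Frobenius reciprocity along a point $1\to X$. No theory of scalars, and no closed structure on the category of algebras, has to be developed beforehand.
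\normalsize

\section*{Introduction}

When a distribution of mass is multiplied by a function, no mass moves: what sits at a point $x$ is rescaled, and stays at $x$. Multiplying by a second function can therefore be done at $x$ itself, and then the two multiplications visibly combine into one. This reasoning is valid for any strong monad $T$ on a cartesian closed category $\E$. The words ``can be done at $x$ itself'' turn out to be Frobenius reciprocity for the map $x:1\to X$.

We use this to reprove the main result of Kock's article \cite{MEQ}. Write $X\p Y$ for $Y^{X}$, put $R=T(1)$, and call homomorphisms of $T$-algebras {\em linear}. The result says that, for commutative $T$ and any $T$-algebra $B$,
\begin{itemize}
\item integration $T(X)\times (X\p B)\to B$ is natural and bilinear, and satisfies Fubini's Theorem;
\item its transpose is a strong, monoidal morphism of monads from $T$ to the monad $S$ of linear functionals $X\p B\to B$;
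\item the commutative monoid $X\p R$ acts on $T(X)$, and the action is bilinear, unitary and associative, satisfies Frobenius reciprocity, and is compatible with integration.
\end{itemize}
These assertions contain Theorems 1--4 of \cite{MEQ}. The first and third, with $B=R$, are the sense in which $T$ and $-\p R$ are there shown to be extensive and intensive quantities after Lawvere \cite{CSQ}. We prove all three from the definitions and under the same hypotheses. As in \cite{MEQ}, associativity does not need commutativity of $T$.

\medskip

In \cite{MEQ}, associativity is a long diagram chase with iterated strengths, and the author asks for a better proof. The shortest written proof that we know is his later one in \cite{CEQ}, Sections 5--6. It reduces to Dirac distributions, as ours does, and then appeals to three further facts: that the tensor product gives an associative action of $R$ on $T(X)$, that linear maps are homogeneous for this action, and that $R$ is commutative. Our proof uses none of the three. It does not even use associativity of $R$, which comes out as the case $X=1$. The string diagram treatment in \cite{FGPT}, Section 3.1, presupposes the monoidal structure of the Kleisli category, hence commutativity. One can also expand both sides into triple integrals, using the calculus of \cite{Moggi} or \cite{Sci}. The argument below has no iterated integrals.

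For the monad map, the gain is more modest, and consists in removing prerequisites. The proof in \cite{MEQ} starts from the theorem of \cite{CCGBCM} that linear maps form an algebra, and \cite{CEQ} quotes \cite{MEQ}. The account in \cite{CMTD} quotes \cite{DD} for the monad map, and gets bilinearity from a separate calculation on partially linear extensions. Here, bilinearity is a single instance of Fubini's Theorem, and the algebra structure on $S(X)$ is a consequence of the monad map.

\medskip

We argue with generalized elements. Thus $x\in X$ means a map $I\to X$, for an arbitrary object $I$ of parameters, and further parameters may be introduced at any time. An element of $X\p Y$ is then a map $I\times X\to Y$. Our constructions are terms of the typed $\lambda$-calculus, so they define morphisms of $\E$, and our equations are equalities of morphisms, cf.\ \cite{LS}, Part I. Nothing is assumed about global elements.

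\medskip
\noindent{\bf Acknowledgements.} The constructions, and the method of testing linear identities on Dirac distributions, are Kock's; so is the content of Section \ref{one}, cf.\ \cite{CEQ}, \cite{CMTD}. Expressing a monad through its unit and extension operation goes back to Manes \cite{Manes} and, for strong monads, to Moggi \cite{Moggi}. The monad map into the {\em unrestricted} double dual is from \cite{DD}; a recent elementwise proof is in \cite{SLV}, Appendix G, and equation (\ref{tau}) below is the same idea. What we have not found elsewhere is the derivation of associativity from reciprocity in Section \ref{three}.

\section{Strong monads and integration}\label{one}

Let $(T,\eta ,\mu )$ be a strong, i.e.\ $\E$-enriched, monad on $\E$. The enrichment takes $f\in X\p Y$ to an element $f_{*}\in T(X)\p T(Y)$. We write $\delta$ for $\eta$, and $\delta_{x}$ for $\eta (x)$. That $T$, $\eta$ and $\mu$ are enriched means that
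$$id_{*}=id,\qquad (g\circ f)_{*}=g_{*}\circ f_{*},\qquad f_{*}(\delta_{x})=\delta_{f(x)},\qquad f_{*}\circ \mu =\mu \circ (f_{*})_{*}$$
hold for generalized elements $f$, $g$, $x$.

For algebras $(A,\alpha )$ and $(B,\beta )$, an element $g\in A\p B$ is {\em linear} if $g\circ \alpha =\beta \circ g_{*}$. A map of two variables is {\em bilinear} if it is linear in each of them, the other being a parameter. Composites of linear maps are linear. Every $f_{*}$ is linear, and so is $\beta :T(B)\to B$. The {\em integral} of $f\in X\p B$ with respect to $P\in T(X)$ is
$$\la P,f\ra :=\beta (f_{*}(P)),$$
written $\int_{X}f(x)\,dP(x)$ in \cite{MEQ}. It is natural in $X$ and in $B$: directly from the definitions,
\begin{equation}\label{nat}
\la h_{*}(P),f\ra =\la P,f\circ h\ra ,\qquad g(\la P,f\ra )=\la P,g\circ f\ra \quad \mbox{for linear $g$.}
\end{equation}

\begin{prop}\label{free}
For $f\in X\p B$, the map $\la -,f\ra$ is the unique linear element of $T(X)\p B$ which takes $\delta_{x}$ to $f(x)$ for all $x\in X$.
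\end{prop}
{\bf Proof.} The map $\beta \circ f_{*}$ is linear, and takes $\delta_{x}$ to $\beta (\delta_{f(x)})=f(x)$. If $g$ is linear and $g\circ \delta =f$, then $g=g\circ \mu \circ \delta_{*}=\beta \circ g_{*}\circ \delta_{*}=\beta \circ f_{*}$.

\medskip

The {\em pointwise} algebra structure $\gamma$ on $X\p B$ is given by
\begin{equation}\label{pw}
\gamma (F)(x)=\la F,\;f\mapsto f(x)\ra \qquad \mbox{for } F\in T(X\p B).
\end{equation}
This says $ev_{x}\circ \gamma =\beta \circ (ev_{x})_{*}$, where $ev_{x}$ is evaluation at $x$. Since the $ev_{x}$ detect equality, $\gamma$ inherits the algebra laws from $\beta$, and {\em a map $g$ into $X\p B$ is linear iff its components $ev_{x}\circ g$ are linear}.

The usual combinators can be expressed through $\delta$ and integration into free algebras. We have
\begin{equation}\label{comb}
h_{*}(P)=\la P,\delta \circ h\ra ,\qquad \mu (\Pi )=\la \Pi ,id\ra ,
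\end{equation}
the first by Proposition \ref{free} and the second by definition. The tensorial strengths are $t'(P,y)=(x\mapsto (x,y))_{*}(P)$ and $t''(x,Q)=(y\mapsto (x,y))_{*}(Q)$. So the two monoidal structures $\psi =\mu \circ T(t'')\circ t'$ and $\tilde{\psi}=\mu \circ T(t')\circ t''$ of \cite{MSMCC} are
\begin{equation}\label{psi}
\begin{split}
\psi (P,Q)&=\la P,\;x\mapsto \la Q,\;y\mapsto \delta_{(x,y)}\ra \ra ,\\
\tilde{\psi}(P,Q)&=\la Q,\;y\mapsto \la P,\;x\mapsto \delta_{(x,y)}\ra \ra .
\end{split}
\end{equation}
Both have $\eta_{1}$ as nullary part. The monad is {\em commutative} if $\psi =\tilde{\psi}$.

\section{Integration and the Schwartz monad}\label{two}

In this Section, $T$ is commutative and $B$ is a fixed $T$-algebra.

\begin{prop}\label{fub}
For $P\in T(X)$, $Q\in T(Y)$ and $f\in (X\times Y)\p B$,
\begin{equation}\label{fubini}
\la P,\;x\mapsto \la Q,\;y\mapsto f(x,y)\ra \ra =\la Q,\;y\mapsto \la P,\;x\mapsto f(x,y)\ra \ra ,
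\end{equation}
the two sides being $\la \psi (P,Q),f\ra$ and $\la \tilde{\psi}(P,Q),f\ra$. Also, integration is bilinear.
\end{prop}
{\bf Proof.} Apply the linear map $\la -,f\ra$ to (\ref{psi}), and move it inside both integrals by (\ref{nat}). This gives (\ref{fubini}). Now take $Y=X\p B$, and let $f$ be the evaluation map. By (\ref{pw}), equation (\ref{fubini}) then reads
$$\la P,\gamma (Q)\ra =\la Q,\la P,-\ra \ra ,$$
which is the definition of linearity of $\la P,-\ra$. Linearity in $P$ is part of Proposition \ref{free}.

\medskip

Let $S(X)=(X\p B)\p_{T}B$ be the subobject of $(X\p B)\p B$ consisting of the linear elements. It is an equalizer, whose existence we assume, as in \cite{MEQ}; no other equalizers are used. The strong monad structure of $S$ is
$$\overline{\delta}_{x}(f)=f(x),\qquad S(h)(p)(f)=p(f\circ h),\qquad \overline{\mu}(\Phi )(f)=\Phi (p\mapsto p(f)).$$
These functionals are linear, because $ev_{x}$ is, and because the maps $f\mapsto f\circ h$ and $f\mapsto (p\mapsto p(f))$ have linear components (here $p$ ranges over $S(X)$). The monad axioms hold by substitution. This is the monad of the adjunction between $-\p B$ and $-\p_{T}B$ considered in \cite{MEQ}.

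Section \ref{one} applies to $S$ as well. For $p\in S(X)$ and $k\in X\p S(Y)$, the integral $\la p,k\ra^{S}=\overline{\mu}(S(k)(p))$ is the functional
$$\la p,k\ra^{S}(f)=p(x\mapsto k(x)(f)).$$

\begin{thm}\label{schwartz}
The formula $\tau (P)=\la P,-\ra$ defines a strong natural transformation $\tau :T\Rightarrow S$. It is a morphism of monads, and is monoidal for both $\psi$ and $\tilde{\psi}$. Moreover, $S(X)$ is a sub-$T$-algebra of $(X\p B)\p B$, and $\tau_{X}$ is the unique linear extension of $\overline{\delta}:X\to S(X)$.
\end{thm}
{\bf Proof.} By Proposition \ref{fub}, $\tau (P)$ belongs to $S(X)$. For $k\in X\p T(Y)$ we have
\begin{equation}\label{tau}
\tau (\delta_{x})=\overline{\delta}_{x},\qquad \tau (\la P,k\ra )=\la \tau (P),\tau \circ k\ra^{S}.
\end{equation}
Indeed, evaluated at $f$, the first equation is $\la \delta_{x},f\ra =f(x)$. The second is
$$\la \la P,k\ra ,f\ra =\la P,\;x\mapsto \la k(x),f\ra \ra ,$$
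which is (\ref{nat}) for the linear map $g=\la -,f\ra$.

Now (\ref{comb}) and (\ref{psi}) hold for both monads, and their right hand sides involve only the two operations which $\tau$ preserves by (\ref{tau}). Hence
$$\tau (h_{*}(P))=S(h)(\tau (P)),\qquad \tau (\mu (\Pi ))=\la \tau (\Pi ),\tau \ra^{S}=\overline{\mu}(S(\tau )(\tau (\Pi ))),$$
and $\tau$ preserves $\psi$ and $\tilde{\psi}$. Since $h$ may have parameters, the first of these equations is strong naturality, and includes compatibility with $t'$ and $t''$. The second is compatibility with the multiplications.

Finally, for $\Pi \in T(S(X))$, the element $\overline{\mu}(\tau (\Pi ))$ of $S(X)$ takes $f$ to $\la \Pi ,p\mapsto p(f)\ra$. By (\ref{pw}), this is the pointwise structure applied to $\Pi$, so $S(X)$ is a subalgebra. The map $\tau_{X}$ is linear because its components $\la -,f\ra$ are, and uniqueness follows from Proposition \ref{free}.

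\section{Functions acting on distributions}\label{three}

Now let $T$ be any strong monad. Put $R=T(1)$, and let $e\in R$ be the Dirac distribution on $1$. The {\em total} $\tot :T(X)\to R$ is $T$ applied to $X\to 1$. An element $x\in X$ may be regarded as a map $\hat{x}\in 1\p X$. So it gives a linear map $\hat{x}_{*}:R\to T(X)$, ``place this amount at $x$'', with $\hat{x}_{*}(e)=\delta_{x}$.

For $P\in T(X)$ and $\phi \in X\p R$, define $P\vdash \phi :=\la P,\;x\mapsto \hat{x}_{*}(\phi (x))\ra$. Thus $-\vdash \phi$ is the linear map with
\begin{equation}\label{act}
\delta_{x}\vdash \phi =\hat{x}_{*}(\phi (x)).
\end{equation}
The case $X=1$ defines a product on $R$, namely $r\cdot s:=r\vdash \hat{s}=\la r,\hat{s}\ra$. We multiply functions pointwise, and write $e_{X}$ for the constant function with value $e$. We do not yet know that the product is associative.

These are the operations of \cite{MEQ}. For, $\hat{x}_{*}(r)$ is $t''(x,r)$ under $X\times 1\cong X$; and (\ref{psi}), with (\ref{nat}) and $\la s,\delta \ra =s$, gives
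\begin{equation}\label{prod}
\tot (\psi (r,s))=r\cdot s,\qquad \tot (\tilde{\psi}(r,s))=s\cdot r.
\end{equation}

\begin{thm}\label{action}
For any strong monad $T$, and any $P\in T(X)$, $h\in X\p Y$, $\theta \in Y\p R$ and $\phi ,\chi \in X\p R$, we have
\begin{align}
h_{*}(P)\vdash \theta &=h_{*}(P\vdash (\theta \circ h)),\label{frob}\\
(P\vdash \phi )\vdash \chi &=P\vdash (\phi \cdot \chi ),\label{ass}\\
P\vdash e_{X}&=P,\label{unit}\\
\tot (P\vdash \phi )&=\la P,\phi \ra .\label{tot}
\end{align}
Furthermore, $R$ and $X\p R$ are monoids.
\end{thm}
{\bf Proof.} Both sides of each equation are linear in $P$, so by Proposition \ref{free} we may take $P=\delta_{x}$ and use (\ref{act}).

In the Frobenius reciprocity law (\ref{frob}), both sides become $\hat{y}_{*}(\theta (y))$ with $y=h(x)$, since $h\circ \hat{x}=\hat{y}$. So (\ref{frob}) holds in general. Applied to the map $\hat{x}$ in place of $h$, it says that
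$$\hat{x}_{*}(r)\vdash \chi =\hat{x}_{*}(r\cdot \chi (x))\qquad \mbox{for all } r\in R.$$
For $r=\phi (x)$, the left hand side is $(\delta_{x}\vdash \phi )\vdash \chi$, and the right hand side is $\delta_{x}\vdash (\phi \cdot \chi )$. This proves (\ref{ass}).

Equation (\ref{unit}) becomes $\hat{x}_{*}(e)=\delta_{x}$. Equation (\ref{tot}) becomes $\tot (\hat{x}_{*}(\phi (x)))=\phi (x)$, which holds because $1\to X\to 1$ is the identity.

For $X=1$, equations (\ref{ass}) and (\ref{unit}) say that the product on $R$ is associative with right unit $e$, and (\ref{act}) says that $e$ is a left unit. So $R$ is a monoid, and hence so is $X\p R$.

\medskip

The remaining assertions of the Introduction now follow.

\begin{thm}\label{comm}
Let $T$ be commutative. Then the monoids $X\p R$ are commutative, their products and the actions $\vdash$ are bilinear, and
$$\la P\vdash \phi ,\chi \ra =\la P,\phi \cdot \chi \ra =\la P,\chi \cdot \phi \ra .$$
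\end{thm}
{\bf Proof.} Commutativity follows from (\ref{prod}). The map $P\vdash -$ is the composite of
$$\phi \mapsto (x\mapsto \hat{x}_{*}(\phi (x))),$$
whose components $\hat{x}_{*}\circ ev_{x}$ are linear, with $\la P,-\ra$, which is linear by Proposition \ref{fub}. So $\vdash$ is bilinear. Taking $X=1$, the product on $R$ is bilinear, and then so is the product on $X\p R$, componentwise. The displayed formula is obtained by taking totals in (\ref{ass}) and using (\ref{tot}).

\medskip
\noindent{\bf Remark.} Reciprocity at a point also forces the definition of the action. Suppose that a family of maps $\vdash'$ is linear in the first variable, satisfies (\ref{frob}), and has $e\vdash'\hat{s}=s$. Then
$$\delta_{x}\vdash'\phi =\hat{x}_{*}(e)\vdash'\phi =\hat{x}_{*}(e\vdash'(\phi \circ \hat{x}))=\hat{x}_{*}(\phi (x)),$$
so $\vdash'$ equals $\vdash$. In this setting, the unit and associative laws are therefore consequences of linearity, reciprocity and the normalization on the one-point space.

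\end{document}
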